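\documentclass[10pt,oneside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\title{Counting Galois points of a normal hypersurface by first polars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sing}{\mathop{\mathrm{Sing}}\nolimits}

\begin{document}

\begin{abstract}
In characteristic zero, Fukasawa and Takahashi found sharp bounds for the
number of Galois points of a normal hypersurface, classified the extremal
cases, and showed that only cones have infinitely many Galois points.
We give a short proof of these theorems in full.
The Galois group acts linearly because the homogeneous coordinate ring is
integrally closed; no reduction to plane curves is needed.
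The Galois points are then counted by means of the identity
$\partial_P\partial_QF=\partial_Q\partial_PF$.
Their hyperplane section theorem, on which the original proof rests, comes
out as a by-product in every characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $p\ge0$ and an
irreducible form $F$ of degree $d\ge4$, defining a hypersurface
$X\subset\PP^{n+1}$ with $n\ge1$.
Put $s=s(X)=\dim\Sing(X)$, so that $s=-1$ when $X$ is smooth.
\emph{Throughout the paper $s\le n-2$}; in other words, $X$ is normal.
Following Yoshihara, a point $P\in\PP^{n+1}\setminus\Sing(X)$ is called
\emph{Galois} when projection from $P$ makes $K(X)$ a Galois extension of
$K(\PP^n)$. Its group is written $G_P(X)$.
The Galois points on $X$ (\emph{inner} points) form the set $\Delta(X)$,
and those off $X$ (\emph{outer} points) form $\Delta'(X)$.

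For $p=0$, Yoshihara studied these sets for smooth plane curves \cite{Y1},
smooth quartic surfaces \cite{Y2} and smooth hypersurfaces \cite{Y3}, and
Takahashi treated normal quartic surfaces \cite{T}.
Fukasawa and Takahashi \cite{FT} settled the general normal case with the
three theorems below, which we reprove here.
We have renamed the coordinates in their equations.
The letters $u_i,v_i,x_i,z_i,x,z$ in the statements are distinct
homogeneous coordinates, the $A_i$ are linear forms, $G$ is a form of
degree $d$, and
\[
B_k=\sum_{i=1}^k\,(v_iu_i^3+v_i^4),\qquad B_0=0,\qquad
m=\Big\lfloor\frac{n+s+1}{2}\Big\rfloor .
\]

\begin{theorem}[{\cite[Theorem 1]{FT}}]\label{inner}
Let $p=0$ and let $\Delta(X)$ be finite.
In each case below the stated bound holds, and it is attained exactly when
$F$ has the stated shape in suitable coordinates.
\begin{itemize}
\item[(I-0)] $d=4$, $s=-1$: \ $\sharp\Delta(X)\le4(m+1)$;
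\[ F=B_{m+1}\ \ (n\text{ even}),\qquad F=B_{m+1}+z^4\ \ (n\text{ odd}). \]
\item[(I-1)] $d=4$, $s\ge0$, $n+s$ odd: \
$\sharp\Delta(X)\le4(m-s-1)+s+2$;
\[ F=B_{m-s-1}+z(x_1^3+\dots+x_{s+2}^3)+cz^4,\qquad c\in\{0,1\}. \]
\item[(I-2)] $d=4$, $s=0$, $n$ even: \ $\sharp\Delta(X)\le4m+1$;
\[ F=B_m+zx^3. \]
\item[(I-3)] $d=4$, $s=1$, $n$ odd: \ $\sharp\Delta(X)\le4(m-1)$;
\[ F=B_{m-1}+G(z_1,z_2,z_3),\quad\text{where $G$ has a multiple factor.} \]
\item[(I-4)] $d=4$, $s\ge2$, $n+s$ even: \
$\sharp\Delta(X)\le4(m-s-1)+s+2$; either
\begin{itemize}
\item[(i)] $s=2$ and $F=B_{m-2}+G(z_1,\dots,z_4)$, where $G$ has a
multiple factor, or
\item[(ii)] $F=B_{m-s-1}+z_1x_1^3+\sum_{i=2}^{s+2}A_ix_i^3+G$, where
$A_i,G\in K[z_1,z_2]$.
\end{itemize}
\item[(II)] $d\ge5$: \ $\sharp\Delta(X)\le m+1$;
\[
F=\sum_{i=1}^{m-s}z_ix_i^{d-1}+\sum_{i=m-s+1}^{m+1}A_ix_i^{d-1}+G,
\qquad A_i,G\in K[z_1,\dots,z_{n+1-m}].
\]
\end{itemize}
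\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{FT}}]\label{outer}
Let $p=0$ and let $\Delta'(X)$ be finite.
\begin{itemize}
\item[(1)] For $s=-1$ one has $\sharp\Delta'(X)\le n+2$, with equality
exactly when $F=x_1^d+\dots+x_{n+2}^d$ in suitable coordinates.
\item[(2)] For $s\ge0$ one has $\sharp\Delta'(X)\le n-s$, with equality
exactly when $F=x_1^d+\dots+x_{n-s}^d+G(z_1,\dots,z_{s+2})$ in suitable
coordinates, where $G$ has a multiple factor.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{FT}}]\label{infinite}
Let $p=0$ and let $\Delta(X)\cup\Delta'(X)$ be infinite.
Then $X$ is a cone.
More precisely, $X$ is the linear join $Y*M_2$ of its maximal vertex $M_2$
and an irreducible hypersurface $Y$ in a linear space $M_1$ disjoint from
$M_2$, the set $\Delta(Y)\cup\Delta'(Y)$ is finite, and
\[
\Delta(X)=(\Delta(Y)*M_2)\setminus M_2,\qquad
\Delta'(X)=(\Delta'(Y)*M_2)\setminus M_2 .
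\]
\end{theorem}

As in \cite{FT}, the first task is to show that the Galois group acts
linearly.

\begin{theorem}\label{linear}
Let $p\ge0$ and let $P=(1:0:\dots:0)$ be a Galois point, in coordinates
$X_0,\dots,X_{n+1}$.
Then every element of $G_P(X)$ is induced by a linear substitution that
fixes $X_1,\dots,X_{n+1}$.
\end{theorem}

For $p=0$ this is proved in \cite{FT} by induction on $n$, using a
hyperplane section theorem and Yoshihara's results on plane curves.
Miura and Takahashi \cite{MT} recently extended it to projections that are
not Galois. They also use induction through hyperplane sections, starting
from the linearity of automorphisms of smooth plane curves.
The proof in Section 2 is direct. It comes down to the remark that a
quartic form which is divisible by $F$, and singular at a smooth point of
$X$, must be zero.

The second task is the count.
In \cite{FT} it requires separate local computations for lines in $X$, for
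other lines when $d\ge5$, for other lines when $d=4$, and for outer
points, together with a simultaneous diagonalization of Galois groups
taken from \cite{Y3}.
In Section 3 these are replaced by an additivity property
(Lemma \ref{sum}) and one comparison of mixed derivatives
(Lemma \ref{two}).
Finiteness, the bounds and the extremal equations for inner points are all
read off from a single normal form (Proposition \ref{structure}).
We use only textbook algebra, and no earlier result on Galois points or on
automorphisms of hypersurfaces.

Several ingredients have precedents.
Theorem \ref{linear} is easy for outer points, where projective
representations go back to Yoshihara (see the account in \cite[\S1]{MT}).
Lemma \ref{kronecker} is a classical fact of Kronecker and Dedekind.
Li and Tang \cite[Appendix A]{LT} use the first polar to prove independence
of the outer Galois points of a smooth hypersurface, and Taki \cite{Taki}
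characterizes the Galois and quasi-Galois points of a smooth hypersurface
by divisibility among polars.
Lemma \ref{sum} is in the spirit of the uniqueness of direct sum
decompositions of forms \cite{BBKT,Kl}.
The shape of the normal form, and the idea of bounding its length by the
dimension of the singular locus, come from \cite{Y3} and
\cite[\S\S3.3--3.4]{FT}.

Theorem \ref{linear} also gives back the hyperplane section theorem, which
is not needed for Theorems \ref{inner}--\ref{infinite}.

\begin{theorem}[{\cite[Theorem 4]{FT}}]\label{section}
Let $p\ge0$, $n\ge2$, and let $P$ be a Galois point.
A general hyperplane $H\ni P$ has the following property.
\begin{itemize}
\item[$(\star)$] $X_H=X\cap H$ is an irreducible hypersurface of degree $d$
in $H$, $s(X_H)=\max\{s-1,-1\}$, and $P$ lies off the tangent space of
$X_H$ at a general point.
\end{itemize}
For every $H\ni P$ with $(\star)$, the point $P$ is Galois for $X_H$ and
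$G_P(X_H)\cong G_P(X)$.
\end{theorem}

This is proved in Section 4. Section 5 checks that all the bounds are
attained.

\section{Proof of Theorem \ref{linear}}

In this section $p$ is arbitrary, $P=(1:0:\dots:0)$ is Galois, and
$\Gamma=G_P(X)$. Put
\[
S=K[X_1,\dots,X_{n+1}]\ \subset\ R=S[X_0]/(F),
\]
let $t\in R_1$ be the class of $X_0$, and write
\[
f(T)=F(T,X_1,\dots,X_{n+1})=aT^e+(\text{lower terms})\in S[T].
\]
If $P\notin X$, then $e=d$ and $a$ is a nonzero constant.
If $P\in X$, then $e=d-1$ and $a$ is a nonzero linear form, because $P$ is
a smooth point. In both cases $\sharp\Gamma=e\ge3$.

The fraction field of $R$ is $L=K(X)(X_1)$, with $X_1$ transcendental over
$K(X)$. We let $\Gamma$ act on $L$ by fixing $X_1$.
It then fixes $S$ pointwise and preserves each $L_k=X_1^kK(X)$.
Since $t/X_1$ generates $K(X)$ over $K(\PP^n)$, the elements
$\sigma t\in L_1$ are distinct, and
\begin{equation}\label{roots}
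f(T)=a\prod_{\sigma\in\Gamma}(T-\sigma t).
\end{equation}
We must show that every $\sigma t$ lies in $R_1$.

\begin{lemma}\label{normal}
Let $k>0$ and let $w\in L_k$ be integral over $S$.
Then $w$ is the class of a form of degree $k$.
If $P\in X$, this form vanishes at $P$.
\end{lemma}

\begin{proof}
A hypersurface in affine space is normal if it is regular in codimension
one \cite[II, 8.23]{H}.
The affine cone over $X$ has dimension $n+1$ and its singular locus has
dimension $s+1\le n-1$, so $R$ is integrally closed.
Thus $w\in R\cap L_k$, which equals $R_k$ because $R_j\subset L_j$ and the
sum of the $L_j$ is direct.
Taking a homogeneous part of an integral equation, we get
$w^N+c_1w^{N-1}+\dots+c_N=0$ with $c_i\in S_{ik}$.
All the $c_i$ vanish at $P$, and hence so does $w$ when $P\in X$.
\end{proof}

\begin{lemma}\label{kronecker}
For distinct $\sigma,\tau\in\Gamma$, the elements $a\cdot\sigma t$ and
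$a\cdot\sigma t\cdot\tau t$ are integral over $S$.
\end{lemma}

\begin{proof}
The integral closure of $S$ in $L$ is the intersection of the valuation
rings of $L$ that contain $S$ \cite[Corollary 5.22]{AM}.
Let $\nu$ be the valuation of such a ring.
By Gauss's lemma, the minimum of $\nu$ on the coefficients of a polynomial
is additive in products. So \eqref{roots} gives
\[
\nu(a)+\sum_{\gamma\in\Gamma}\min\{0,\nu(\gamma t)\}\ge0 .
\]
Both $\nu(a\cdot\sigma t)$ and $\nu(a\cdot\sigma t\cdot\tau t)$ are at
least the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
If $P\notin X$, then $a$ is a constant, and the two lemmas give
$\sigma t\in R_1$.

Let $P\in X$ and $\sigma\ne\tau$.
By the two lemmas there are quadratic forms $q,q'$ and a cubic form $c$,
all vanishing at $P$, whose classes are $a\cdot\sigma t$, $a\cdot\tau t$
and $a\cdot\sigma t\cdot\tau t$.
The quartic form $qq'-ac$ is divisible by $F$.
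It vanishes to order at least two at $P$, since $a(P)=0$ as well.
But $F$ has degree at least four and vanishes to order one at $P$. Hence
\[
qq'=ac\quad\text{as polynomials.}
\]
The linear form $a$ therefore divides $q$ or $q'$, which means that
$\sigma t$ or $\tau t$ lies in $R_1$.

So $\sigma t\in R_1$ for all $\sigma$ with at most one exception.
As $R_1=Kt\oplus S_1$, the stabilizer of $R_1$ is a subgroup of $\Gamma$ of
order at least $e-1>e/2$. It must be all of $\Gamma$.
\end{proof}

\section{Counting Galois points in characteristic zero}

Throughout this section $p=0$.

\subsection{Preliminaries}
Let $E$ be any form of degree $d$ on a finite-dimensional vector space $V$.
We allow $E$ to be reducible and $V$ to be zero.
A point of $\PP(V)$ and a vector representing it get the same letter, and
$\partial_P$ is the derivative in the direction $P$.
Let $s(E)$ be the dimension of the common zero set in $\PP(V)$ of the
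partial derivatives of $E$, so that $s(F)=s$.
We call $E$ \emph{concise} if $\partial_vE\ne0$ for all $v\ne0$.

\begin{definition}
A point $P$ belongs to $\Delta(E)$, respectively $\Delta'(E)$, if there is
a linear form $x$ with $x(P)\ne0$ such that
\begin{align*}
\partial_PE&=ax^{d-2}&&\text{for a linear form $a\ne0$ with $a(P)=0$,
respectively}\\
\partial_PE&=ax^{d-1}&&\text{for a constant $a\ne0$.}
\end{align*}
\end{definition}

Complete $x$ to a coordinate system by forms vanishing at $P$.
Then $\partial_P=x(P)\,\partial/\partial x$, and after rescaling $a$ the
two conditions become
\begin{equation}\label{nf}
E=ax^{d-1}+g,\qquad\text{respectively}\qquad E=ax^d+g,
\end{equation}
where $a\ne0$ and $g$ do not involve $x$.
In particular $P$ is a smooth point of $E=0$ in the first case, and
$E(P)\ne0$ in the second.

\begin{proposition}\label{polar}
$\Delta(X)=\Delta(F)$ and $\Delta'(X)=\Delta'(F)$.
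\end{proposition}

\begin{proof}
If $F$ has one of the shapes \eqref{nf}, projection from $P$ gives a Kummer
extension, so $P$ is Galois.

Conversely, let $P$ be Galois, and use the notation of Section 2.
By Theorem \ref{linear}, $\frac1e\sum_\sigma\sigma t$ is an invariant
element of $R_1$, so it lies in $S_1$.
Subtracting it from $X_0$, we may assume that $t$ has trace zero.
Write $\sigma t=c_\sigma t+l_\sigma$ with $c_\sigma\in K$ and
$l_\sigma\in S_1$. Taking traces gives $l_\sigma=0$.
The $c_\sigma$ are then distinct $e$-th roots of unity, and \eqref{roots}
reads $f(T)=a(T^e-t^e)$. This is \eqref{nf}.
\end{proof}

We write $E=E_1\oplus E_2$ when $V=V_1\oplus V_2$ and $E=E_1+E_2$, where
$E_i$ involves only the coordinates of $V_i$.

\begin{lemma}\label{sum}
If $E=E_1\oplus E_2$ is concise, then so are $E_1$ and $E_2$, and
\[
\Delta(E)=\Delta(E_1)\sqcup\Delta(E_2),\qquad
\Delta'(E)=\Delta'(E_1)\sqcup\Delta'(E_2).
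\]
If moreover $s(E_1)=-1$, then $s(E)=s(E_2)$.
\end{lemma}

\begin{proof}
For $P=P_1+P_2$ with $P_i\in V_i$ we have $\partial_PE=g_1+g_2$, where
$g_i=\partial_{P_i}E_i$.
This gives the statements on conciseness and on $s$.
If $P$ lies in $V_i$, the factors of $\partial_PE=g_i$ involve only the
coordinates of $V_i$, so the defining conditions for $E$ and for $E_i$
agree at $P$.

Suppose that $P\in\Delta(E)\cup\Delta'(E)$ and $P_1,P_2\ne0$.
Then $g_1,g_2\ne0$. As $x^2$ divides $g_1+g_2$, the form $x$ divides all
partial derivatives of $g_1$ and of $g_2$.
So $x$ involves only the coordinates of $V_1$, and also only those of
$V_2$, which is absurd.
\end{proof}

\begin{lemma}\label{multiple}
Let $E$ be concise with $s(E)\ge0$. Then $\dim V\ge s(E)+2$.
In case of equality $E$ has a multiple factor, and either
$\Delta(E)=\emptyset$, or $s(E)=0$ and $E=zx^{d-1}$ in suitable
coordinates.
\end{lemma}

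\begin{proof}
Some partial derivative is nonzero, which gives the inequality.
In case of equality, the partial derivatives have a common irreducible
factor $h$. Euler's formula gives $E=hE_1$.
Then $h$ divides $E_1\partial_vh$ for all $v$, so $h^2$ divides $E$.

If $P\in\Delta(E)$, write $E=ax^{d-1}+g$ as in \eqref{nf}.
Since $h$ divides $\partial_PE$, it is proportional to $a$ or to $x$.
The coefficient of $x^{d-1}$ shows that $a^2$ does not divide $E$.
So $x$ divides $E$ and $g=0$. Conciseness now forces $\dim V=2$.
\end{proof}

\subsection{Galois points of a cone}
Put $W=\{v\in K^{n+2}\mid\partial_vF=0\}$ and choose a complement $U$.
Then $F$ depends only on the coordinates of $U$, and $F_0=F|_U$ is concise.
A point $v$ is a vertex of $X$ exactly when $F$ is invariant under
translation along $v$, that is, when $v\in W$.
So $X$ is a cone exactly when $F$ is not concise, and then $M_2=\PP(W)$ is
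its maximal vertex.

\begin{proposition}\label{cone}
Let $X$ be a cone, and let $Y\subset M_1=\PP(U)$ be defined by $F_0$.
Then $X=Y*M_2$, the hypersurface $Y$ is irreducible with $\dim Y\ge1$ and
$s(Y)\le\dim Y-2$, and
\[
\Delta(X)=(\Delta(Y)*M_2)\setminus M_2,\qquad
\Delta'(X)=(\Delta'(Y)*M_2)\setminus M_2 .
\]
Each of these two sets is therefore empty or infinite.
\end{proposition}

\begin{proof}
The forms $F$ and $F_0$ are the same polynomial, so $Y$ is irreducible and
$X=Y*M_2$.
The common zero set of the partial derivatives has the same codimension in
$U$ as in $K^{n+2}$, namely $n+1-s\ge3$.
This gives the two inequalities, so Proposition \ref{polar} applies to $Y$
as well as to $X$.
For $u\in U$ and $w\in W$ we have $\partial_{u+w}F=\partial_uF_0$, and for
$u\ne0$ the linear factors of this form vanish on $W$.
Hence $u+w\in\Delta(F)$ if and only if $u\ne0$ and $u\in\Delta(F_0)$.
The same holds for $\Delta'$.
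\end{proof}

\subsection{Inner Galois points}

\begin{lemma}\label{block}
The binary quartic $B_1=vu^3+v^4$ has $s(B_1)=-1$ and
$\sharp\Delta(B_1)=4$.
\end{lemma}

\begin{proof}
It has four distinct zeros, $(1:0)$ and $(-\omega:1)$ with $\omega^3=1$.
All four lie in $\Delta(B_1)$, by the symmetry $u\mapsto\omega u$ and the
formulas
\[
\partial_{(1,0)}B_1=3vu^2,\qquad
\partial_{(-1,1)}B_1=(u+v)(u-2v)^2. \qedhere
\]
\end{proof}

The next lemma shows that two inner points can interact only inside such a
summand.

\begin{lemma}\label{two}
Let $E$ be concise, and let $P,Q\in\Delta(E)$ be distinct, with
$\partial_PE=ax^{d-2}$ and $\partial_QE=by^{d-2}$ as in the definition.
Then either $a(Q)=x(Q)=0$, or $d=4$ and $E=B_1\oplus E'$ in suitable
coordinates.
\end{lemma}

\begin{proof}
The identity $\partial_Q\partial_PE=\partial_P\partial_QE$ reads
\[
x^{d-3}\ell=y^{d-3}\ell',\qquad\text{where}\quad
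\begin{cases}
\ \ell\phantom{'}=a(Q)\,x+(d-2)\,x(Q)\,a,\\
\ \ell'=b(P)\,y+(d-2)\,y(P)\,b.
\end{cases}
\]
As $a$ and $x$ are linearly independent, $\ell=0$ gives the first
alternative. Assume $\ell\ne0$.

If $x$ and $y$ are proportional, rescale so that $x=y$ and $x(P)=x(Q)=1$.
Then $\ell=\ell'$. Evaluation at $P$ and at $Q$ gives $a(Q)=(d-1)b(P)$ and
$b(P)=(d-1)a(Q)$, so both numbers are zero.
Now $\ell=\ell'$ says $a=b$. Thus $\partial_{P-Q}E=0$, contrary to
conciseness.

So $x$ and $y$ are independent. Unique factorization gives $d=4$,
$\ell=\lambda y$ and $\ell'=\lambda x$ with $\lambda\ne0$. It follows that
\[
\langle a,x\rangle=\langle x,y\rangle=\langle b,y\rangle,\qquad
3a(Q)x(Q)=\ell(Q)=\lambda y(Q)\ne0 .
\]
Since $a(P)=0$ and $x(P)a(Q)\ne0$, we can complete $x,a$ to a coordinate
system by forms $z_j$ vanishing at $P$ and $Q$.
Then $\partial/\partial x$ and $\partial/\partial a$ are linear
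combinations of $\partial_P$ and $\partial_Q$, so they send $E$ into
$K[x,a]$. Hence $E=E_1(x,a)+E'(z)$.
From $\partial_PE=ax^2$ we get $E_1=\alpha ax^3+\beta a^4$ with
$\alpha\ne0$.
Finally $\beta\ne0$, because $E_1(Q)=E(Q)=0$ while $a(Q)x(Q)\ne0$.
Rescaling $a$ and $x$ turns $E_1$ into $B_1$.
\end{proof}

\begin{proposition}\label{structure}
If $X$ is not a cone, then in suitable coordinates
\[
F=B_k\oplus E,\qquad E=\sum_{i=1}^rA_ix_i^{d-1}+G,\qquad
A_i,G\in K[z_1,\dots,z_l],
\]
where $2k+r+l=n+2$, all $A_i$ are nonzero, and $k=0$ if $d\ge5$.
Moreover $E$ is concise, $s(E)=s$, $\sharp\Delta(E)=r$, the $A_i$ span a
space of dimension at least $r-s-1$, and
\begin{equation}\label{count}
\sharp\Delta(X)=4k+r,\qquad k+r\le m+1 .
\end{equation}
\end{proposition}

\begin{proof}
Write $F=B_k\oplus E$ with $k$ as large as possible ($k=0$ if $d\ge5$).
By Lemmas \ref{sum} and \ref{block}, $E$ is concise, $s(E)=s$, and
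$\Delta(X)$ consists of $\Delta(E)$ and $4k$ further points.

Let $P_1,\dots,P_r\in\Delta(E)$ be distinct, and write
$\partial_{P_i}E=(d-1)A_ix_i^{d-2}$ with $x_i(P_i)=1$.
By Lemma \ref{two} and the choice of $k$, we have $x_i(P_j)=\delta_{ij}$
and $A_i(P_j)=0$ for all $i,j$.
So the $P_i$ are linearly independent. In particular $\Delta(E)$ is finite,
and we may assume that the $P_i$ exhaust it.
Complete the $x_i$ to coordinates for $E$ by forms $z_1,\dots,z_l$
vanishing at all the $P_i$.
Then $A_i\in K[z]$ and $\partial_{P_i}=\partial/\partial x_i$, so
$G=E-\sum A_ix_i^{d-1}$ lies in $K[z]$.

Let $\rho\le l$ be the dimension of the span of the $A_i$.
On the linear space $\{z=0\}\cong\PP^{r-1}$ the derivatives
$\partial E/\partial x_i$ vanish.
The derivatives $\partial E/\partial z_j$ restrict to the forms
$\sum_i(\partial A_i/\partial z_j)\,x_i^{d-1}$, which span a space of
dimension $\rho$.
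Hence $s\ge r-1-\rho$, that is, $\rho\ge r-s-1$. Consequently
\[
2(k+r)=n+2+r-l\le n+s+3,
\]
which means $k+r\le m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inner}]
From $s\le n-2$ we get $m\ge s+1$.
So every bound is positive, and every listed equation has a summand $B_1$
or a term $zx^{d-1}$ which gives an inner Galois point.
Thus there is nothing to prove when $\Delta(X)=\emptyset$.
Otherwise $X$ is not a cone, by Proposition \ref{cone}.

If $F$ has one of the listed shapes, then no $A_i$ is zero, by conciseness.
Each summand $B_1$ gives four Galois points, and the coordinate point of
each $x$-variable is one more. Their number is the stated bound.
It remains to prove the bounds, and to find $F$ when they are attained.
We use Proposition \ref{structure}.

Let $d\ge5$. Then $\sharp\Delta(X)=r\le m+1$.
If $r=m+1$, then $m-s$ of the $A_i$ are independent and can be taken as
$z_1,\dots,z_{m-s}$. This is (II).

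Let $d=4$ and $s=-1$. By \eqref{count}, $\sharp\Delta(X)\le4(m+1)$, and
equality forces $k=m+1$ and $r=0$.
Then $E$ is a concise form in $n-2m\in\{0,1\}$ variables. This is (I-0).

Let $d=4$ and $s\ge0$. Lemma \ref{multiple}, applied to $E$, gives
$2k\le n-s$. There are two cases.

(a) $2k<n-s$. Then $k\le\lfloor(n-s-1)/2\rfloor=m-s-1$, so \eqref{count}
gives
\[
\sharp\Delta(X)\le3k+m+1\le4(m-s-1)+s+2=4(m-s)+(s-2).
\]
Equality forces $k=m-s-1$ and $r=s+2$, and then $l=n+s+2-2m$.
If $n+s$ is odd, then $l=1$, and rescaling $z_1$ and the $x_i$ gives the
equation in (I-1).
If $n+s$ is even, then $l=2$, and taking $z_1=A_1$ gives the equation in
(I-4)(ii).

(b) $2k=n-s$. Then $n+s$ is even and $k=m-s$.
By Lemma \ref{multiple}, $E$ is a form in $s+2$ variables with a multiple
factor. Either $r=0$ and $\sharp\Delta(X)=4(m-s)$, or $s=0$, $E=zx^3$ and
$\sharp\Delta(X)=4m+1$.

For $n+s$ odd only (a) occurs, which proves (I-1).
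For $n+s$ even we compare the two cases.
The largest value comes from (b) alone when $s=0$ or $s=1$, from both when
$s=2$, and from (a) alone when $s\ge3$.
This proves (I-2), (I-3) and (I-4).
\end{proof}

\subsection{Outer Galois points}

\begin{proposition}\label{outerstructure}
If $X$ is not a cone, then $k=\sharp\Delta'(X)$ is finite, and in suitable
coordinates $F=(x_1^d+\dots+x_k^d)\oplus G$, where $G$ is concise and
$s(G)=s$.
\end{proposition}

\begin{proof}
Write $F=(x_1^d+\dots+x_k^d)\oplus G$ with $k$ as large as possible.
By \eqref{nf}, a point of $\Delta'(G)$ would split off one more $d$-th
power, so $\Delta'(G)=\emptyset$. Now apply Lemma \ref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{outer}]
In both listed equations the coordinate points of the $x_i$ are outer
Galois points, and their number is the stated bound, which is positive.
We may therefore assume $\Delta'(X)\ne\emptyset$.
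Then $X$ is not a cone, by Proposition \ref{cone}, and Proposition
\ref{outerstructure} applies.
Clearly $k\le n+2$, with equality only for the Fermat form.
If $s\ge0$, Lemma \ref{multiple} gives $n+2-k\ge s+2$, with equality only
if $G$ has a multiple factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
By Propositions \ref{structure} and \ref{outerstructure}, $X$ is a cone.
Take $Y$, $M_1$ and $M_2$ as in Proposition \ref{cone}.
Since $Y$ is not a cone, Propositions \ref{structure} and
\ref{outerstructure} show that $\Delta(Y)\cup\Delta'(Y)$ is finite.
Proposition \ref{cone} gives the other assertions.
\end{proof}

\section{Hyperplane sections in arbitrary characteristic}

\begin{proof}[Proof of Theorem \ref{section}]
We use the notation of Section 2 and put $D=\partial F/\partial X_0$.
By \eqref{roots},
\begin{equation}\label{different}
D=f'(t)=a\prod_{\sigma\ne1}(t-\sigma t)\ne0\quad\text{in }R,
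\end{equation}
and by Theorem \ref{linear} every factor lies in $R$.
The hyperplanes $H\ni P$ are given by the nonzero $h\in S_1$, and they form
a $\PP^n$.

If such an $H$ is tangent to $X$ at a smooth point, that point lies in
$X\cap\{D=0\}$, which has dimension $n-1$.
So a general $H\ni P$ is tangent at no smooth point.
It also contains no component of $\Sing(X)$, since $P\notin\Sing(X)$.
Hence the scheme $X_H$ has singular locus $\Sing(X)\cap H$, of dimension
$\max\{s-1,-1\}\le n-3$. This forces $F|_H$ to be irreducible.
As $\deg D<d$, the form $D$ vanishes on $X_H$ only if $h$ divides $D$, and
a general $h$ does not. This proves $(\star)$.

Now let $H\ni P$ be any hyperplane with $(\star)$.
Then $R/(h)$ is a domain in which $D\ne0$, so every factor in
\eqref{different} is nonzero in $R/(h)$.
The factor $a$ shows that $P\notin\Sing(X_H)$ and that the projection of
$X_H$ from $P$ has degree $e$.
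The group $\Gamma$ acts on the graded ring $R/(h)$, and the other factors
show that it acts faithfully on $K(X_H)$ over $K(\PP^{n-1})$.
Since $\sharp\Gamma=e$, this extension is Galois with group $\Gamma$.
\end{proof}

\section{Examples}

Let $p=0$ and $-1\le s\le n-2$.
In each form below the partial derivatives are nonzero and no two of them
share a monomial, so the form is concise.
Its singular locus has dimension $s$, so it is irreducible.
It therefore defines a normal hypersurface with finitely many Galois
points.

\begin{example}[{cf.\ \cite[Example 1]{FT}}]
Let
\[
F=\sum_{i=1}^{m-s-1}z_ix_i^{d-1}+z_{m-s}\sum_{i=m-s}^{m+1}x_i^{d-1}
+\sum_{j=1}^{n+1-m}z_j^d .
\]
The singular locus is given by $x_{m-s}^{d-1}+\dots+x_{m+1}^{d-1}=0$ in the
$\PP^{s+1}$ where all other coordinates vanish.
This form attains the bounds (I-0), (I-1), (I-4) and (II).
The form $B_m+zx^3$ has one singular point and attains (I-2).
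\end{example}

\begin{example}
For $s\ge0$ put $G=z_1^2(z_2^{d-2}+\dots+z_{s+2}^{d-2})$, so that $s(G)=s$.
Then $x_1^d+\dots+x_{n-s}^d+G$ attains the bound of Theorem
\ref{outer}(2), and for $d=4$ and $s=1$ the form $B_{m-1}+G$ attains (I-3).
The Fermat form attains the bound of Theorem \ref{outer}(1).
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} M. F. Atiyah and I. G. Macdonald,
\emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem{BBKT} W. Buczy\'nska, J. Buczy\'nski, J. Kleppe and Z. Teitler,
Apolarity and direct sum decomposability of polynomials, arXiv:1307.3314.

\bibitem{FT} S. Fukasawa and T. Takahashi,
Galois points for a normal hypersurface,
Trans. Amer. Math. Soc. \textbf{366} (2014), 1639--1658; arXiv:0907.4834.
(Our numbering refers to the 2009 arXiv text.)

\bibitem{H} R. Hartshorne, \emph{Algebraic Geometry},
Graduate Texts in Mathematics 52, Springer, 1977.

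\bibitem{Kl} J. Kleppe, Additive splittings of homogeneous polynomials,
arXiv:1307.3532.

\bibitem{LT} Z. Li and Z. Tang,
Projective equivalence of smooth hypersurfaces via cyclic covers,
arXiv:2508.04336 (version with Appendix A).

\bibitem{MT} K. Miura and T. Takahashi,
Projective lifting theorem, complex reflection groups, and quasi-Galois
points for Fermat varieties, arXiv:2610.09331.

\bibitem{T} T. Takahashi, Galois points on normal quartic surfaces,
Osaka J. Math. \textbf{39} (2002), 647--663.

\bibitem{Taki} S. Taki, A criterion for quasi-Galois points,
arXiv:2612.49695.

\bibitem{Y1} H. Yoshihara,
Function field theory of plane curves by dual curves,
J. Algebra \textbf{239} (2001), 340--355.

\bibitem{Y2} H. Yoshihara, Galois points on quartic surfaces,
J. Math. Soc. Japan \textbf{53} (2001), 731--743.

\bibitem{Y3} H. Yoshihara, Galois points for smooth hypersurfaces,
J. Algebra \textbf{264} (2003), 520--534.

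\end{thebibliography}

\end{document}
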